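# Homogenization of the Nonlinear Filter over an Infinite Horizon: Sharp Rate and Critical Observation Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the filtering of a fully coupled slow–fast diffusion with an intermediate timescale, correlated observation noise, and possibly unbounded drift and sensor. Under a detectability condition, the homogenized filter stays within $C\epsilon$ of the slow marginal of the optimal filter for all time, in every $L^p$. Without detectability, the relative entropy between the true and homogenized observation laws grows at rate at most $C\epsilon^2$. For a nondegenerate sensor of the slow variable with noise amplitude $\delta$, the homogenized filter is asymptotically optimal when $\delta\gg\epsilon^2$. Both rates and the threshold are sharp. The proof replaces the multiscale dynamics by their limit one time unit at a time, and uses forgetting only for the homogenized filter.

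## 1 Introduction

This paper determines for how long, and for how accurate a sensor, the filter of a multiple timescale diffusion can be replaced by the filter of its homogenized limit. The signal $(X,Z)\in\mathbb R^m\times\mathbb R^n$ solves
$$
\begin{aligned}
dX_t&=\Big[b+\frac1\epsilon b_I\Big](X_t,Z_t)\,dt+\sigma(X_t,Z_t)\,dW_t,\\
dZ_t&=\frac1{\epsilon^2}f(X_t,Z_t)\,dt+\frac1\epsilon g(X_t,Z_t)\,dV_t,
\end{aligned}\tag{1}
$$
with $\epsilon\in(0,1]$. It is observed through
$$
dY_t=h(X_t,Z_t)\,dt+\delta\,dB_t,\qquad B=\alpha W+\gamma U,\qquad Y_0=0. \tag{2}
$$
Here $W,V,U$ are independent Brownian motions. Let $\pi^\epsilon_t$ be the conditional law of $(X_t,Z_t)$ given the observations up to time $t$, and let $\pi^{\epsilon,x}_t$ be its slow marginal.

When the fast motion is ergodic, $X$ converges in law to a diffusion on $\mathbb R^m$. Running the filter of that limit on the actual data gives the homogenized filter $\pi^0$, which never resolves the fast scale. In data assimilation such a filter runs indefinitely and the sensors may be very accurate. One therefore needs an error bound that is uniform in time and explicit in $\delta$.

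Convergence of $\pi^{\epsilon,x}$ to $\pi^0$ was proved for various two-scale models in [Kus90, Chapter 6] and [KLS97]. Imkeller, Namachchivaya, Perkowski and Yeong [INPY13] obtained the rate $\epsilon$ when $b_I=0$ and $\alpha=0$. They left open the intermediate timescale, unbounded coefficients such as those of linear models, and the removal of the dependence of the constant on the horizon. Correlation was added in [BNP22]. The starting point of this paper is the work of Beeson, Namachchivaya and Perkowski [BNP20], who proved convergence in probability for the full system (1)–(2), without a rate. Observations of block averages are treated in [ZZ26]. All these results concern a bounded time interval.

In the absence of observations, Xie and Zhang [XZ26] proved diffusion approximation uniformly in time. For filters, Budhiraja and Kushner [BK99] proved qualitative long-time approximation results. Time-uniform bounds under strong mixing or for finite state spaces appear in [LO04, CvH07], and linear multiscale models are analyzed in [BH14]. In parameter estimation it is known that data resolving the fast scale invalidate the homogenized model [PS07]. The third part of our result is a counterpart of this effect for filtering.

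**Theorem (Main Result).** *Under the assumptions of Section 2.2, the following hold.*

1. *For $\delta=1$ and a detectable homogenized model, $\sup_{t\ge0}\|\mathsf d(\pi^{\epsilon,x}_t,\pi^0_t)\|_{L^p}\le C\epsilon$ for every $p<\infty$. Here $\mathsf d$ is a smooth Wasserstein distance.*
2. *For $\delta=1$ and with no stability assumption, $\mathbb E\int_0^T|\pi^\epsilon_t(h)-\pi^0_t(\bar h)|^2dt\le C\epsilon^2(1+T)$.*
3. *For a nondegenerate sensor of $X$, the ratio of the mean square errors of $\pi^0$ and $\pi^{\epsilon,x}$ is at most $1+C\epsilon^2/\delta$ when $\epsilon^2/\delta$ is small. If $\sigma=0$, the ratio tends to infinity as $\epsilon^2/\delta\to\infty$. Both statements are uniform in $t\ge\delta$.*

The laws of the true and homogenized signals are typically singular, and no mixing of the true filter is assumed. We compare the two models by Lindeberg's replacement scheme, tested against an arbitrary event of the observation path. Part 2 follows from part 1 by adding a fictitious sensor, and the upper bound in part 3 follows by scaling.

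Several tools are borrowed. These are Poisson correctors [PV01, PV03], Bernstein's method for derivative bounds, and asymptotic coupling by a Girsanov drift. The doubling argument for forgetting and the control of excursions adapt ideas from [KV08, DFMP09]. Relative entropy was used to bound filtering errors in [COC99].

Section 2 states the problem and the theorems, and Section 3 contains the preliminary estimates. Section 4 proves the uniform rate. Section 5 treats relative entropy and accurate observations, and Section 6 discusses sharpness. The Appendix verifies the hypotheses for a concrete class of coefficients.

## 2 Problem Statement

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb Q)$ and write $\|\cdot\|_q$ for the norm of $L^q(\mathbb Q)$. The law of $(X_0,Z_0)$ does not depend on $\epsilon$, and $\nu$ denotes the law of $X_0$. We assume $\alpha\alpha^*+\gamma\gamma^*=I$ and $\gamma\gamma^*\succ0$, so that $B$ is a standard Brownian motion. The observation filtration is $(\mathcal Y_t)$. **We take $\delta=1$ unless stated otherwise.**

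The generator of (1) is $\mathcal G^\epsilon=\epsilon^{-2}\mathcal G_F+\epsilon^{-1}\mathcal G_I+\mathcal G_S$, where
$$
\mathcal G_F=f\cdot\nabla_z+\tfrac12gg^*:\nabla_z^2,\qquad \mathcal G_I=b_I\cdot\nabla_x,\qquad \mathcal G_S=b\cdot\nabla_x+\tfrac12\sigma\sigma^*:\nabla_x^2 .
$$

### 2.1 Homogenization of the Signal

For fixed $x$, let $T^{F,x}_s$ be the semigroup of $\mathcal G_F$ and $\mu_\infty(x)$ its invariant law. Write $\bar\theta(x)=\int\theta(x,z)\,\mu_\infty(dz;x)$, and call $\theta$ *centered* if $\bar\theta=0$. For centered $b_I$, the corrector $\chi=\int_0^\infty T^{F,x}_sb_I\,ds$ solves $\mathcal G_F\chi=-b_I$. Set
$$
b^\dagger=\overline{b+\nabla_x\chi\,b_I},\qquad a^\dagger=\overline{\sigma\sigma^*+\nabla_z\chi\,gg^*\nabla_z\chi^*},\qquad \beta=\bar\sigma\alpha^*,\qquad\hat\sigma=(a^\dagger-\beta\beta^*)^{1/2}. \tag{3}
$$
The homogenized model is
$$
dX^0=b^\dagger(X^0)\,dt+\beta(X^0)\,dB+\hat\sigma(X^0)\,d\hat W,\qquad dY^0=\bar h(X^0)\,dt+\delta\,dB, \tag{4}
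$$
with $\hat W$ independent of $B$. We write $\mathbf P_\mu$ and $\mathbf E_\mu$ for its law and expectation when $X^0_0\sim\mu$. Its filter, as a function of the observation path $y$, is $\Pi^\mu_t(y)$. The homogenized filter is $\pi^0_t=\Pi^\nu_t(Y)$, the same object as in [BNP20].

### 2.2 Notation and Main Theorems

Fix a continuous weight $w(x,z)\ge1$; the main case is $w=1+|z|$. Let $\mathcal S$ be the class of smooth functions of $(x,z)$ for which each derivative, of order zero or more, is bounded by $Cw^q$ for some $C,q$. The following four hypotheses are in force throughout.

- **$(H_S)$** We have $b=b_0(x)+b_1(x,z)$ and $h=h_0(x)+h_1(x,z)$, where $b_0,h_0$ have bounded derivatives of every positive order. The functions $b_1,h_1,b_I,\sigma,g$ belong to $\mathcal S$, $f$ is smooth, and $b_I$ is centered.
- **$(H_F)$** For $\theta\in\mathcal S$ we have $\bar\theta\in C_b^\infty$, and $\theta_s=T^{F,x}_s\theta-\bar\theta$ is a smooth solution of $\partial_s\theta_s=\mathcal G_F\theta_s$. For every $N$, each $(x,z)$-derivative of $\theta_s$, of order zero or more, is bounded by $C(1+s)^{-N}w^q$ for some $C,q$.
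- **$(H_M)$** Equation (1) has a global solution, and $\sup_{\epsilon,t}\|w(X_t,Z_t)+|b_0(X_t)|\|_q<\infty$ for all $q$. Moreover $\mathbb Ee^{c|X_0|^2}<\infty$ for some $c>0$.
- **$(H_a)$** The matrix $a^\dagger$ is uniformly positive definite.

Lemma A.1 derives $(H_F)$ and $(H_M)$ from the usual recurrence and ellipticity conditions on the fast motion, when $b_0$ is bounded or dissipative. Since $\gamma\gamma^*\succ0$, we have $\beta\beta^*\preceq(1-c)a^\dagger$. Hence $\hat\sigma\in C_b^\infty$ is uniformly positive definite.

Detectability means the following, and it is assumed only where stated.

- **$(H_D)$** There are $\Gamma\succ0$ and $c,C>0$ such that one of two conditions holds.
  - (a) For all $x$, $\langle\Gamma x,b^\dagger(x)\rangle\le C-c|x|^2$.
  - (b) For some matrix $K$ and all $x,x'$, $\langle\Gamma(x-x'),(b^\dagger-K\bar h)(x)-(b^\dagger-K\bar h)(x')\rangle\le C-c|x-x'|^2$.

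Case (a) allows any sensor and any number of potential wells. Case (b) allows signals with no invariant law, and for linear models it is ordinary detectability.

Let $D^j$ denote the array of $x$-derivatives of order $j$, and let $|F|_k=\sum_{j\le k}|D^jF|$. Define
$$
\mathsf d(\mu,\mu')=\sup\big\{\mu(\varphi)-\mu'(\varphi):\ \varphi\in C_b^\infty,\ |D^j\varphi|\le1\text{ for }1\le j\le m+2\big\}.
$$
By truncation, $\mathsf d$ also controls unbounded test functions with bounded derivatives, such as $x$ and $\bar h$. Finally, put $\kappa(t)=\epsilon+(1+t/\epsilon^2)^{-1}$, so that $\int_t^{t+1}\kappa^2\le4\epsilon^2$.

**Theorem 2.1.** *Assume $(H_D)$. For every $p<\infty$ and $\theta\in\mathcal S$ there is $C$ such that, for all $\epsilon\in(0,1]$ and $t\ge0$,*
$$
\|\mathsf d(\pi^{\epsilon,x}_t,\pi^0_t)\|_p\le C\epsilon,\qquad \|\pi^\epsilon_t(\theta)-\pi^0_t(\bar\theta)\|_p\le C\kappa(t).
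$$

**Theorem 2.2.** *Let $\mathbb Y^\epsilon_T$ and $\mathbb Y^0_T$ be the laws of $Y$ and $Y^0$ on $[0,T]$. Without $(H_D)$, and with constants independent of $\epsilon$ and $T$,*
$$
\operatorname{Ent}(\mathbb Y^\epsilon_T\,|\,\mathbb Y^0_T)=\frac12\,\mathbb E\int_0^T|\pi^\epsilon_t(h)-\pi^0_t(\bar h)|^2dt\le C\epsilon^2(1+T).
$$
*Moreover, $\|\pi^{\epsilon,x}_T(\varphi)-\pi^0_T(\varphi)\|_p\le C_p\,\epsilon(1+T)\sup|\varphi|_{m+2}$ for $\varphi\in C_b^\infty$.*

In particular, no test based on the data can distinguish the two models on horizons $T\ll\epsilon^{-2}$.

For the last theorem, let $\mathrm{MSE}^\epsilon_t$ and $\mathrm{MSE}^0_t$ be the mean square errors of the means of $\pi^{\epsilon,x}_t$ and $\pi^0_t$ as estimates of $X_t$.

**Theorem 2.3.** *Let $h=h_0$, let $X_0$ be deterministic, and let $\delta\in(0,1]$. The constants below do not depend on $\epsilon,\delta,t,T$.*

*(i) If $\epsilon^2\le\delta$, then $\mathbb E\int_0^T|\pi^{\epsilon,x}_t(h)-\pi^0_t(h)|^2dt\le C\epsilon^2(T+\delta)$.*

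*Suppose in addition that $\langle K(h(x)-h(x')),x-x'\rangle\ge|x-x'|^2$ for some matrix $K$ and all $x,x'$.*

*(ii) If $\epsilon^2\le c\delta$, the images of $\pi^{\epsilon,x}_t$ and $\pi^0_t$ under $x\mapsto x/\sqrt\delta$ are at $\mathsf d$-distance at most $C_p\epsilon/\sqrt\delta$ in $L^p$. For $t\ge\delta$,*
$$1\le\mathrm{MSE}^0_t/\mathrm{MSE}^\epsilon_t\le1+C\epsilon^2/\delta .$$

*(iii) If $\sigma=0$ and $\delta\le\epsilon^2$, then for $t\ge\delta$,*
$$\mathrm{MSE}^0_t/\mathrm{MSE}^\epsilon_t\ge c\,(\epsilon^2/\delta)^{1/3}.$$

Theorem 2.1 is proved in Section 4.3, and the other two theorems in Section 5.

**Remark 2.4.** We require more smoothness than [BNP20], and we require $(H_a)$. Theorem 2.3 does not cover sensors that depend on $z$.

We write $\lesssim$ for inequalities whose constants do not depend on $\epsilon$ or on time. These constants depend on the model only through finitely many of the bounds in the hypotheses. For the bound on $\mathsf d$, hypothesis $(H_F)$ is used only for $b_I$, $h_1$ and the functions averaged in (3). Under $(H_D)$(b), $h_0$ enters only through its derivatives, and $\nu$ only through the quantity $\Psi(\nu,\zeta)$ of Section 3.3. Section 5.2 relies on this uniformity.

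### 2.3 Change of Measure and Itô Pairs

Substituting $dB=dY^0-\bar h\,dt$ in (4) gives an equation with locally Lipschitz coefficients of linear growth. By Girsanov's theorem, the law of $Y^0$ on $[0,T]$ is therefore equivalent to Wiener measure $\mathbb W$. The Kallianpur–Striebel formula [BC09] defines $\Pi^\mu_t(y)$ jointly measurably in $(\mu,y)$. For $\mathbb W$-a.e. $y$, restarting the filter from $\Pi^\mu_t(y)$ at time $t$ gives $\Pi^\mu_T(y)$.

An *Itô pair* is a process $(\xi,Y)$ with $Y_0=0$ and
$$
d\xi=\mathbf b\,dt+dM,\qquad dY=\mathbf h\,dt+dB,\qquad d\langle M\rangle=\mathbf a\,dt,\qquad d\langle M,B\rangle=\boldsymbol\beta\,dt,
$$
where $M$ is a continuous martingale. Its *defect* is
$$
\mathbf e_t=\big(\mathbf b_t-b^\dagger(\xi_t),\ \mathbf h_t-\bar h(\xi_t),\ \mathbf a_t-a^\dagger(\xi_t),\ \boldsymbol\beta_t-\beta(\xi_t)\big).
$$
We require $\xi_0$ to have all moments, and $\sup_t\|\mathbf e_t\|_q<\infty$ for all $q$. The law of $Y$ on $[0,T]$ then has finite entropy relative to $\mathbb W$, so $\Pi^\mu_t(Y)$ is well defined. The homogenized model is an Itô pair with zero defect. For (1)–(2) we use the *corrected pair*, with
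$$
\xi_t=X_t+\epsilon\chi(X_t,Z_t)-\epsilon\chi(X_0,Z_0).
$$

Let $F(x,y)$ be a function of a terminal state and of an observation path on $[0,T]$. Define $P_{t,T}F(x,y)$ as the expectation of $F$ when $y$ is kept on $[0,t]$ and the system is continued by (4) from the state $x$ at time $t$.

Call $F$ *regular* if it is Borel, bounded, and smooth in $x$ with each $x$-derivative bounded. Call it *cylindrical* if it is a $C_b^\infty$ function of $x$ and finitely many values of $y$. A regular $F$ has cylindrical approximations $F_i$, with $x$-derivatives bounded uniformly in $i$, such that $|F_i-F|_k\to0$ in $\mathbb W$-measure, locally uniformly in $x$. To construct them, condition under $\mathbb W$ on the values at a finite grid and mollify.

## 3 Preliminary Estimates

### 3.1 Estimates with the Fast Semigroup

The defect of the corrected pair is of order one. However, it is of order $\epsilon$ when tested against a smooth function of $\xi_t$ that depends arbitrarily on the data.

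**Lemma 3.1.** *The corrected pair satisfies $\|\mathbf e_t\|_q\lesssim1$ and $\|\xi_t-X_t\|_q\lesssim\epsilon$. Let $r>1$ and $\rho>0$. Let $\psi$ be a $\mathcal Y_t$-measurable random $C^1$ function on $\mathbb R^m$, and put $\psi^*=\sup_{|v|\le\rho}(|\psi|+|\nabla\psi|)(\xi_t+v)$. Then*
$$
\big|\mathbb E[\mathbf e_t\,\psi(\xi_t)]\big|\lesssim\kappa(t)\,\|\psi^*\|_r. \tag{5}
$$
*The same holds with $\theta(X_t,Z_t)$ in place of $\mathbf e_t$, for any centered $\theta\in\mathcal S$.*

*Proof.* Let $\sigma_\epsilon=(I+\epsilon\nabla_x\chi)\sigma$. Itô's formula gives
$$
\mathbf b=b+\nabla_x\chi\,b_I+\epsilon\mathcal G_S\chi,\qquad\mathbf h=h,\qquad\mathbf a=\sigma_\epsilon\sigma_\epsilon^*+\nabla_z\chi\,gg^*\nabla_z\chi^*,\qquad\boldsymbol\beta=\sigma_\epsilon\alpha^*.
$$
By $(H_M)$, the processes $\mathbf b$, $\mathbf a$ and $(\xi-X)/\epsilon$ are bounded in every $L^q$. Also $\mathbf e_t=\theta(X_t,Z_t)+O(\epsilon)$ in every $L^q$, for a centered $\theta\in\mathcal S$. It therefore suffices to treat $\theta$.

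Apply Itô's formula to $s\mapsto\theta_{(t-s)/\epsilon^2}(X_s,Z_s)$. By $(H_F)$, the initial value, the drift and the $dW$ integral are $O(\kappa(t))$ in every $L^q$. What remains is
$$
\frac1\epsilon\int_0^t(\nabla_z\theta_{(t-s)/\epsilon^2}\,g)(X_s,Z_s)\,dV_s .
$$
Split this integral at the times $t_j=\max(t-j\epsilon^2,0)$. Fix $j\ge1$, and let $\mathsf M$ be the martingale obtained by keeping only the block $[t_j,t_{j-1}]$. Then $\|\mathsf M_s\|_q\lesssim j^{-4}$. The increment $\Delta=\xi_t-\xi_{t_j}$ satisfies $\|\Delta\|_q\lesssim j\epsilon$.

For $s\ge t_j$, let $\mathcal H_s=\mathcal F_{t_j}\vee\mathcal Y_s$. Since $\langle\mathsf M,B\rangle=0$, the Fujisaki–Kallianpur–Kunita equation [LS01, Theorem 8.1] reads
$$
\mathbb E[\mathsf M_t|\mathcal H_t]=\int_{t_j}^t\operatorname{Cov}\big(\mathsf M_s,\ \mathbf h_s-h_0(X_{t_j})\,\big|\,\mathcal H_s\big)\,d\bar B_s,
$$
where $\bar B$ is the innovation Brownian motion. We have $\|\mathbf h_s-h_0(X_{t_j})\|_q\lesssim j$. Hence $\|\mathbb E[\mathsf M_t|\mathcal H_t]\|_q\lesssim\epsilon j^{-5/2}$.

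Let $O=\{\mathbb Q(|\Delta|>\rho\,|\,\mathcal H_t)\le\frac12\}$ and $\psi_0=1_O\psi(\xi_{t_j})$. Then $\psi_0$ is $\mathcal H_t$-measurable, and $|\psi_0|\le2\,\mathbb E[\psi^*|\mathcal H_t]$. The event $O'=O^c\cup\{|\Delta|>\rho\}$ satisfies $\|1_{O'}\|_q\lesssim j\epsilon$, and
$$
|\psi(\xi_t)-\psi_0|\le|\Delta|\psi^*+1_{O'}(\psi^*+|\psi_0|).
$$
Hölder's inequality gives $|\mathbb E[\mathsf M_t\psi(\xi_t)]|\lesssim\epsilon j^{-5/2}\|\psi^*\|_r$. Summing over $j$ completes the proof. ∎

### 3.2 Estimates with the Homogenized Semigroup

Let $\mathcal L$ be the generator of $(X^0,Y^0)$, and let $\nabla=(\nabla_x,\nabla_y)$. The diffusion matrix $\mathsf A$ of $\mathcal L$ is uniformly elliptic, and its $yy$ block is constant.

For cylindrical $F$, the function $u=P_{t,T}F$ solves $(\partial_t+\mathcal L)u=0$ between grid times, with bounded spatial derivatives. The variables are $x$ and the current value of the path, and earlier values are parameters. The $x$-derivatives of $u$ are continuous along paths at the grid times.

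**Lemma 3.2.** *Let $k\ge1$, $r\in(1,2]$, $\tau\in\{0,1\}$ and $\iota>0$. For cylindrical $F$ and $T-1\le t<T$, put*
$$
S=(\iota,\ u,\ \ell Du,\ \dots,\ \ell^kD^ku),\qquad\ell=\eta\sqrt{\tau+T-t},\qquad\eta=c_k(r-1).
$$
*If $c_k$ is small enough, independently of $r$ and $F$, then*
$$
(\partial_t+\mathcal L)|S|^r\ge c(r-1)|S|^{r-2}|\nabla S|^2. \tag{6}
$$
*Consequently,*
$$
|P_{t,T}F|_k^r\lesssim P_{t,T}|F|_k^r\qquad\text{for regular }F\text{ and }T-t\le1, \tag{7}
$$
$$
|P_{t,T}F|_k^r\lesssim P_{t,T}|F|^r\qquad\text{for bounded Borel }F\text{ and }T-t=1. \tag{8}
$$
*Finally, let $0\le G\le1$, and suppose that $T-t\ge1$ or that $G$ does not depend on $x$. Then*
$$
P_{t,T}G(x',y)\le e\,\big(P_{t,T}G(x,y)\big)^{\exp(-C|x-x'|)}. \tag{9}
$$

*Proof.* The coefficients of $\mathcal L$ have bounded derivatives, and the $yy$ block is constant. Differentiating the equation therefore gives
$$|(\partial_t+\mathcal L)D^ju|\le C\sum_{i\le j}|\nabla D^iu| .$$
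Write $S_j=\ell^jD^ju$. For $j\ge1$ we have $|S_j|\le\ell|\nabla S_{j-1}|$. Also $|\dot\ell/\ell|=\eta^2/(2\ell^2)$ and $\ell\le\sqrt2\,\eta\le1$. It follows that
$$|S\cdot(\partial_t+\mathcal L)S|\le C\eta|\nabla S|^2 .$$
By the chain rule and the Cauchy–Schwarz inequality,
$$
(\partial_t+\mathcal L)|S|^r\ge r|S|^{r-2}\Big[S\cdot(\partial_t+\mathcal L)S+\frac{r-1}2\sum_i\langle\mathsf A\nabla S^i,\nabla S^i\rangle\Big],
$$
where $S^i$ are the scalar components of $S$. This proves (6).

Thus $|S|^r$ is a submartingale along (4). Letting $\iota\to0$, the cases $\tau=1$ and $\tau=0$ give (7) and (8) for cylindrical $F$. Approximation extends (7) to regular $F$. By the Arzelà–Ascoli theorem, the family of bounds (8) is preserved under bounded pointwise limits. It therefore holds for all bounded Borel $F$.

For (9), take $k=1$ and $u=P_{t,T}G$. If $T-t\ge1$, use $\tau=0$ on $[t,t+1]$. Otherwise use $\tau=1$. In both cases
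$$|Du|\le C(r-1)^{-1}u^{1/r}.$$
By a limiting argument we may assume $u>0$. The choice $r-1=1/\log(e/u)$ gives $|Du|\le Cu\log(e/u)$. Hence $\log\log(e/u)$ is Lipschitz in $x$, which implies (9). ∎

### 3.3 Estimates of the Homogenized Filter

Assume $(H_D)$ in this subsection. We use an observer $\hat x$, a function of the observation path, whose initial value $\zeta$ we call the *center*. In case (a), the only center is $\zeta=0$, and $\hat x\equiv0$. In case (b), every $\zeta$ is a center, and
$$
d\hat x=b^\dagger(\hat x)\,dt+K(dY-\bar h(\hat x)\,dt).
$$
Put
$$
\mathcal V(x,\zeta)=\langle\Gamma(x-\zeta),x-\zeta\rangle,\qquad\Psi(\mu,\zeta)=\log\mu\big(e^{\mathcal V(\cdot,\zeta)}\big).
$$
Jensen's inequality gives $\mu(|\cdot-\zeta|^{2q})^{1/q}\lesssim1+\Psi(\mu,\zeta)$. We write $\mathcal V_t=\mathcal V(X^0_t,\hat x_t)$ in the homogenized model, and $\mathcal V^\xi_t=\mathcal V(\xi_t,\hat x_t)$ for an Itô pair.

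**Lemma 3.3.** *After multiplying $\Gamma$ by a small constant, we have $\Psi(\nu,\zeta)<\infty$. There is $c_1>0$ such that, for $t\ge0$ and integers $L\ge1$,*
$$
\mathbf E_\mu e^{\mathcal V_t}\le e^{Ct+\Psi(\mu,\zeta)},\qquad\mathbf E_\mu\exp\Big(\mathcal V_L+c_1\sum_{j=0}^{L-1}\mathcal V_j\Big)\le e^{CL+\Psi(\mu,\zeta)}. \tag{10}
$$
*For every Itô pair and $q\ge1$,*
$$
\mathbb E(\mathcal V^\xi_t)^q\le\mathbb E(\mathcal V^\xi_0)^q+C\int_0^te^{-c(t-s)}\,\mathbb E(1+|\mathbf e_s|^{2q})\,ds. \tag{11}
$$

*Proof.* By $(H_D)$, we have $d\mathcal V\le(C-c\mathcal V)\,dt+d\mathsf M$ for a martingale $\mathsf M$. After scaling $\Gamma$, also $d\langle\mathsf M\rangle\le c\mathcal V\,dt$. Hence $s\mapsto\exp(e^{c(s-t)/2}\mathcal V_s-Cs)$ is a supermartingale on $[0,t]$, and
$$\mathbf E_xe^{\mathcal V_t}\le\exp(Ct+e^{-ct/2}\mathcal V_0).$$
Iterating this at $t=1$ gives (10), with $c_1=1-e^{-c/2}$.

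For an Itô pair, the drift and covariance of $\xi-\hat x$ change by $O(|\mathbf e|)$. Itô's formula and Young's inequality then give (11). ∎

The next lemma transfers bounds from the homogenized model to other data. It does not need $(H_D)$.

**Lemma 3.4.** *Let $(\xi,Y)$ be an Itô pair. Let the probability measure $\mu$ and the functional $H\ge0$ of the observation path on $[0,T]$ be $\mathcal F_0$-measurable. Then $\mathcal R=\log^+(H(Y)/\mathbf E_\mu H)$ satisfies, uniformly in $T$,*
$$
\|\mathcal R\|_q\lesssim1+\big(\mathbb E\,\mu(|\cdot-\xi_0|^{2q})\big)^{1/q}+\int_0^T\big(\|\mathbf e_t\|_{4q}^2+\|\mathbf e_t\|_{4q}^4\big)\,dt .
$$

*Proof.* On an extension of the space, write $dM=\boldsymbol\beta\,dB+\mathbf s\,d\hat W$, where $\mathbf s=(\mathbf a-\boldsymbol\beta\boldsymbol\beta^*)^{1/2}$. Since $\hat\sigma$ is uniformly positive definite,
$$|\mathbf s-\hat\sigma(\xi)|\lesssim\mathsf e:=|\mathbf e|+|\mathbf e|^2 .$$
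Sample $X'_0$ from $\mu$, and solve
$$
dX'=b^\dagger(X')\,dt+\beta(X')\big(dY-\bar h(X')\,dt\big)+\hat\sigma(X')\,d\hat W-K_0(X'-\xi)\,dt .
$$
Apart from the last term, the coefficients of $X'-\xi$ are $O(|X'-\xi|+\mathsf e)$. For a large constant $K_0=K_0(q)$, the function $\phi=\|X'-\xi\|_{2q}^2$ therefore satisfies $\phi'\le-\phi+C\|\mathsf e\|_{2q}^2$.

The pair $(X',Y)$ solves (4) with the noise $(B,\hat W)$ shifted by the drift
$$\mathsf u=\big(\mathbf h-\bar h(X'),\ -K_0\hat\sigma(X')^{-1}(X'-\xi)\big).$$
Minkowski's inequality gives
$$\Big\|\int_0^T|\mathsf u|^2\Big\|_q\lesssim\phi(0)+\int_0^T\|\mathsf e\|_{2q}^2 .$$
Let $\Upsilon=\exp(-\int\mathsf u\,d(B,\hat W)-\frac12\int|\mathsf u|^2)$. By the Burkholder–Davis–Gundy inequality, $\|\log\Upsilon\|_q$ obeys the bound claimed for $\mathcal R$.

Girsanov's theorem, localized by stopping $\int|\mathsf u|^2$, gives $\mathbb E[\Upsilon H(Y)|\mathcal F_0]\le\mathbf E_\mu H$. Thus $\log^+(\Upsilon H(Y)/\mathbf E_\mu H)$ has an exponential tail. The lemma follows. ∎

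We now show that the homogenized filter stays near the observer, even on data from another model.

**Lemma 3.5.** *Let $(\xi,Y)$ be an Itô pair, and let $\Psi_t=\Psi(\Pi^\mu_t(Y),\hat x_t)$. For $q\ge2$,*
$$
\sup_t\|\mathcal V^\xi_t+\Psi_t\|_q\lesssim1+\|\mathcal V_0^\xi\|_q+\Psi_0 .
$$

*Proof.* The bound for $\mathcal V^\xi$ follows from (11). Suppose first that $\mathcal F_0$ is trivial. For an integer $L$, put
$$
\Lambda=L+\mathcal V^\xi_0+\int_0^L\mathbb E|\mathbf e_t|^{8q}dt,\qquad\mathsf l=L^{-3/4}(\Psi_0+\Lambda).
$$
The constants below do not depend on $L$.

We have $e^{\Psi_t}=\mathbf E_\mu[e^{\mathcal V_t}|Y^0=Y]$. Lemma 3.4 and (10) give $\|\Psi_t\|_q\lesssim\Psi_0+\Lambda$ for $t\le L$.

To obtain a contraction, distinguish whether $\mathcal V_j\le\mathsf l$ for some $j<L$. By Bayes' formula,
$$
e^{\Psi_L}\le H_*+\sum_{j<L}H_j,\qquad H_*=\mathbf E_\mu\big[e^{\mathcal V_L}1\{\mathcal V_j>\mathsf l\text{ for all }j<L\}\,\big|\,Y^0=Y\big].
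$$
Here $H_j$ is the integral of $e^{\mathcal V(\cdot,\hat x_L)}$ against the filter restarted at time $j$ from
$$\mu_j=\Pi^\mu_j(Y)\big(\,\cdot\mid\mathcal V(\cdot,\hat x_j)\le\mathsf l\big).$$
If the conditioning set has zero mass, take $\mu_j=\delta_{\hat x_j}$.

By (10), $\mathbf E_{\mu_j}H_j\le e^{CL+\mathsf l}$. Lemma 3.4, applied from time $j$, and (11) give $\|\log^+H_j\|_q\lesssim\mathsf l+\Lambda$. Since $q\ge2$,
$$
\Big\|\max_{j<L}\log^+H_j\Big\|_q\lesssim L^{1/2}(\mathsf l+\Lambda).
$$

Also by (10), $\mathbf E_\mu H_*\le\exp(CL+\Psi_0-c_1L\mathsf l)$. Lemma 3.4 gives $\log H_*\le\mathcal R'-c_1L\mathsf l$, where $\|\mathcal R'\|_{2q}\lesssim\Psi_0+\Lambda$. Since $(a-b)^+\le a^2/b$ for $b>0$,
$$
\|\log^+H_*\|_q\lesssim\frac{(\Psi_0+\Lambda)^2}{L\mathsf l}=L^{-1/4}(\Psi_0+\Lambda).
$$

Altogether, $\|\Psi_L\|_q\le CL^{-1/4}\Psi_0+C_L\Lambda$. Fix $L$ with $CL^{-1/4}\le\frac12$, and apply the estimates conditionally on $\mathcal F_{iL}$ for $i=0,1,\dots$. The corresponding variables $\Lambda$ have $L^q$ norm $\lesssim1+\|\mathcal V^\xi_0\|_q$. Iteration proves the lemma. ∎

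## 4 Forgetting, Comparison and Uniform Convergence

### 4.1 Forgetting of the Homogenized Filter

Write $\Pi^x$ for $\Pi^{\delta_x}$.

**Proposition 4.1.** *Assume $(H_D)$, and let $\Sigma=1+\mathcal V(x,\zeta)+\Psi(\mu,\zeta)$. For all $q,N\ge1$,*
$$
\big(\mathbf E_x\,\mathsf d(\Pi^x_T,\Pi^\mu_T)^q\big)^{1/q}\lesssim\Sigma^{N+1}(1+T)^{-N}.
$$

*Proof.* The Cauchy–Schwarz inequality gives
$$\mathsf d(\Pi^x_T,\Pi^\mu_T)^2\lesssim\|\Pi^x_T-\Pi^\mu_T\|_{TV}\,\big(1+\Psi(\Pi^x_T,\hat x_T)+\Psi(\Pi^\mu_T,\hat x_T)\big).$$
By Lemma 3.5, it suffices to show that, for every $N$,
$$
\mathbf E_x\|\Pi^x_T-\Pi^\mu_T\|_{TV}\lesssim\big(\Sigma/(1+T)\big)^N. \tag{12}
$$

*Step 1: good blocks.* Let $\mathsf K_x$ be the law of $(X^0_1,Y^0_{[0,1]})$ under $\mathbf P_x$. By (9), these laws are mutually equivalent. Choose jointly measurable densities $\mathsf k_\zeta(x;\cdot)=d\mathsf K_x/d\mathsf K_\zeta$, and disintegrate $\mathsf K_\zeta=\lambda^y(dx_1)\,\mathsf K^Y_\zeta(dy)$.

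Consider a block of length two with center $\zeta$. Let $y,y'$ be the observation increments on its two halves, and put $\zeta'=\hat x_1(y)$. Started from $x_0$, the triple $(y,x_2,y')$ has density
$$
\mathsf q(x_0,x_2)=\int\lambda^y(dx_1)\,\mathsf k_\zeta(x_0;x_1,y)\,\mathsf k_{\zeta'}(x_1;x_2,y')
$$
with respect to $\mathsf R=\mathsf K^Y_\zeta(dy)\,\mathsf K_{\zeta'}(dx_2,dy')$. For $M\ge1$, call the block *good* if
$$
\lambda^y\{\mathsf k_\zeta(x_0;\cdot,y)<1/M\}\le\tfrac13,\qquad\lambda^y\{\mathsf k_{\zeta'}(\cdot;x_2,y')<1/M\}\le\tfrac13,\qquad\mathsf q(x_0,x_2)\le M. \tag{13}
$$

We claim that $\mathbf P_{x_0}(\text{good})\to1$ as $M\to\infty$, uniformly over $\mathcal V(x_0,\zeta)\le R$, for each $R$.

The set $\{\mathsf k_\zeta(x_0;\cdot)<1/M\}$ has $\mathsf K_{x_0}$-measure at most $1/M$. By (9), its $\mathsf K_\zeta$-measure tends to zero uniformly. The same holds for $\mathsf k_{\zeta'}(x_1;\cdot)$ when $|x_1-\zeta'|$ is bounded, and $X^0_1-\zeta'$ is uniformly tight by (10). By Markov's inequality, each condition in (13) therefore fails with vanishing $\mathsf R$-probability.

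For any event $E$ of the triple and any $R'$, two applications of (9) and Jensen's inequality give
$$
\mathbf P_{x_0}(E)\le\mathbf P_{x_0}(|X^0_1-\zeta'|>R')+e^2\,\mathsf R(E)^{c(R,R')},\qquad c(R,R')>0.
$$
This proves the claim.

*Step 2: most blocks are good.* Divide $[0,T]$ into $J=\lfloor T/2\rfloor$ blocks and a remainder. Block $i$ has center $\hat x_{2i}$. Let $\mathcal B$ be the event that more than $J/3$ blocks are not good.

By (10), the probability that $\mathcal V_{2i}>R$ for more than $J/6$ indices is at most $\exp(CJ+\Psi(\mu,\zeta)-c_1RJ/6)$. Given $\eta>0$ and $M$ large, Step 1 and the Markov property bound by $2^J\eta^{J/6}$ the probability that more than $J/6$ of the other blocks are not good. Choosing $R$, $\eta$ and $M$ in turn gives
$$
\mathbf P_\mu(\mathcal B)\le2e^{\Psi(\mu,\zeta)-J}.
$$
Apply Lemma 3.4 under $\mathbf P_x$, where the defect vanishes, to $H=\mathbf P_\mu(\mathcal B|Y^0)$. We obtain $H\le2e^{\Psi(\mu,\zeta)-J+\mathcal R}$ with $\|\mathcal R\|_N\lesssim\Sigma$. Since $H\le1$, it follows that $\mathbf E_xH\lesssim(\Sigma/(1+T))^N$. The same bound holds for $\mathbf P_x(\mathcal B)$.

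*Step 3: doubling.* Fix the observation path. Let $(x_i)$ and $(x_i')$ be independent samples of the states at times $2i$, followed by the state at time $T$, under the posteriors for $\delta_x$ and $\mu$. Each law is proportional to its initial law times $\prod_i\mathsf q_i(x_i,x_{i+1})$, relative to common reference measures, times a common kernel for the remainder. Put
$$
r_i=\min\Big(1,\ \frac{\mathsf q_i(x_i,x'_{i+1})\,\mathsf q_i(x_i',x_{i+1})}{\mathsf q_i(x_i,x_{i+1})\,\mathsf q_i(x_i',x'_{i+1})}\Big),
$$
and expand
$$1=\prod_i(1-r_i)+\sum_ir_i\prod_{j<i}(1-r_j).$$
The joint law weighted by the $i$-th summand is invariant under exchanging the two paths from index $i+1$ onwards. Its two terminal marginals therefore agree. Hence
$$
\|\Pi^x_T-\Pi^\mu_T\|_{TV}\le2\,\mathrm E\prod_i(1-r_i),
$$
where $\mathrm E$ averages over the two samples.

If block $i$ is good for both paths, the first two conditions in (13) bound each factor in the numerator below by $1/(3M^2)$. Thus $r_i\ge1/(9M^6)$. If neither path lies in $\mathcal B$, at least $J/3$ blocks are good for both. So
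$$
\|\Pi^x_T-\Pi^\mu_T\|_{TV}\le2\Big(1-\frac1{9M^6}\Big)^{J/3}+2\,\mathbf P_x(\mathcal B|Y^0)+2\,\mathbf P_\mu(\mathcal B|Y^0).
$$
Step 2 now gives (12). ∎

### 4.2 Comparison over One Time Unit

From now on $k=m+2$. Let $(\xi,Y)$ be an Itô pair satisfying (5) for all $r>1$ and $\rho>0$. For regular $F$, put
$$
u_t=P_{t,T}F,\qquad\mathsf E_tF=\mathbb E\,u_t(\xi_t,Y).
$$
Thus $\mathsf E_t$ follows the Itô pair up to time $t$ and the homogenized model afterwards. The next estimate does not need $(H_D)$. It is essential that $r_1$ may be close to one.

**Proposition 4.2.** *Let $r_1\in(1,2]$, $\rho>0$ and $0\le t_0\le t_1\le\min(T,t_0+1)$. Then*
$$
|\mathsf E_{t_1}F-\mathsf E_{t_0}F|\lesssim\epsilon\,\mathcal N,\qquad\mathcal N=\sup_{t_0\le t\le t_1}\Big(\mathbb E\int_{|v|\le\rho}|u_t|_k^{r_1}(\xi_t+v,Y)\,dv\Big)^{1/r_1}.
$$

*Proof.* We may assume that $F$ is cylindrical. Indeed, consider the laws obtained by switching to (4) from $\xi_t+v$ at time $t$. Uniformly in $t\le T$ and $|v|\le\rho$, their terminal states are tight and their observation paths have bounded entropy relative to $\mathbb W$. By (7), both sides of the estimate therefore converge along the approximations of Section 2.3.

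Let $\mathcal A_t$ be the operator with the constant coefficients $(\mathbf b_t,\mathbf h_t,\mathbf a_t,\boldsymbol\beta_t)$, and with the same $yy$ block as $\mathcal L$. Itô's formula gives
$$
\mathsf E_{t_1}F-\mathsf E_{t_0}F=\int_{t_0}^{t_1}\mathbb E\big[(\mathcal A_t-\mathcal L)u_t(\xi_t,Y)\big]\,dt .
$$
The integrand is a sum of components of $\mathbf e_t$ multiplied by components of $\nabla u_t$ and $D\nabla u_t$.

Fix $r\in(1,r_1)$, and take $S$ from Lemma 3.2 with $\tau=1$ and terminal time $t_1$. Below, $S$ is evaluated at $(t,\xi_t+v,Y)$. Apply (5) with radius $\rho/2$, and use the Sobolev embedding $W^{m,r}\subset C^0$ on that ball. This gives
$$
|\mathsf E_{t_1}F-\mathsf E_{t_0}F|\lesssim\int_{t_0}^{t_1}\kappa(t)\Big(\mathbb E\int_{|v|\le\rho/2}|\nabla S|^rdv\Big)^{1/r}dt. \tag{14}
$$

It remains to estimate $\nabla S$, which contains derivatives in $y$. Put $\Theta=|S|^r$ and $\mathcal D=|S|^{r-2}|\nabla S|^2$. Let $\omega$ be a smooth cutoff supported in $\{|v|<\rho\}$ and equal to one on $\{|v|\le\rho/2\}$. The process $\int\omega^2\Theta\,dv$ has drift
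$$
\int\omega^2(\partial_t+\mathcal L)\Theta\,dv+\int\omega^2(\mathcal A_t-\mathcal L)\Theta\,dv .
$$
By (6), the first term is at least $c\int\omega^2\mathcal D\,dv$.

The operator $\mathcal A_t-\mathcal L$ contains no second derivative in $y$. Its coefficients are $O(1+|\mathbf e_t|)$, with bounded derivatives in $v$. Integrating all $x$-derivatives by parts bounds the second term in absolute value by
$$
C(1+|\mathbf e_t|)\int_{|v|\le\rho}\big(\Theta+|\omega|\,|\nabla_y\Theta|\big)\,dv .
$$
Since $|\nabla_y\Theta|\le r(\Theta\mathcal D)^{1/2}$, the total drift is at least
$$
\frac c2\int\omega^2\mathcal D\,dv-C(1+|\mathbf e_t|^2)\int_{|v|\le\rho}\Theta\,dv .
$$
Integrate in time and use Hölder's inequality, with $r<r_1$. We obtain
$$\int_{t_0}^{t_1}\mathbb E\int\omega^2\mathcal D\,dv\,dt\lesssim(\mathcal N+\iota)^r .$$

Finally, $|\nabla S|^r=\mathcal D^{r/2}\Theta^{1-r/2}$. Hölder's inequality gives
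$$
\int_{t_0}^{t_1}\Big(\mathbb E\int_{|v|\le\rho/2}|\nabla S|^rdv\Big)^{2/r}dt\lesssim(\mathcal N+\iota)^{2-r}\int_{t_0}^{t_1}\mathbb E\int\omega^2\mathcal D\,dv\,dt\lesssim(\mathcal N+\iota)^2 .
$$
Apply the Cauchy–Schwarz inequality in (14), and let $\iota\to0$. ∎

### 4.3 The Uniform Rate

The following result uses nothing about the fast process except (5).

**Theorem 4.3.** *Assume $(H_D)$. Let $(\xi,Y)$ be an Itô pair with $\xi_0\sim\nu$ that satisfies (5) for all $r>1$ and $\rho>0$. Let $\varpi_T$ be the law of $\xi_T$ given $\mathcal Y_T$, and let $\pi^0_T=\Pi^\nu_T(Y)$. For every $p_0<\infty$,*
$$\sup_T\|\mathsf d(\varpi_T,\pi^0_T)\|_{p_0}\lesssim\epsilon .$$

*Proof.* Fix $p>2p_0$, with $p_0\ge1$, and put $\vartheta=1-1/p$. Choose $\vartheta_1\in(\vartheta,1)$ and $r_1>1$ with $\vartheta_1r_1<1$. Choose $\rho$ so that $\vartheta_1e^{-C\rho}\ge\vartheta$, where $C$ is the constant in (9).

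*Step 1: probabilities of observation events.* Let $A$ be a Borel set of paths on $[0,T]$, and put $\mathsf p_t=P_{t,T}1_A$. We write $\mathbb Q(A)$ for $\mathbb Q(Y\in A)$. By (7), (8) and (9),
$$
|\mathsf p_t|_k\lesssim\mathsf p_t^{\vartheta_1},\qquad\sup_{|v|\le\rho}\mathsf p_t(x+v,y)^{\vartheta_1}\le e\,\mathsf p_t(x,y)^\vartheta. \tag{15}
$$
Let $\mathsf m_t=\sup_{t\le s\le T}\mathsf E_s1_A$. Proposition 4.2 and Jensen's inequality give
$$\mathsf m_t\le\mathbb Q(A)+C\epsilon(1+T-t)\,\mathsf m_t^\vartheta .$$
By Young's inequality,
$$
\mathsf E_t1_A\lesssim\mathbb Q(A)+\big(\epsilon(1+T-t)\big)^p. \tag{16}
$$

*Step 2: decay of the backward function.* Let $\varphi^y$ be a measurable choice among finitely many of the test functions defining $\mathsf d$. Put
$$
F(x,y)=1_A(y)\big(\varphi^y(x)-\Pi^\nu_T(y)(\varphi^y)\big).
$$
Then $F$ is regular. Also $\mathsf E_0F=0$, because $\Pi^\nu$ is the exact filter under $\mathbf P_\nu$.

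Let $\Sigma_t(x)=1+\mathcal V(x,\hat x_t)+\Psi(\pi^0_t,\hat x_t)$. We claim that, for every $N\ge1$,
$$
|u_t|_k\lesssim\mathsf p_t^{\vartheta_1}\,\Sigma_t^{N+1}\,(1+T-t)^{-N}. \tag{17}
$$
Conditioning on the future observations gives
$$
|u_t(x,y)|\le\mathbf E_x\big[1_A\,\mathsf d\big(\Pi^x_{T-t},\Pi^{\pi^0_t}_{T-t}\big)\big].
$$
Hölder's inequality and Proposition 4.1 give (17) with $|u_t|$ on the left.

For $t\le T-1$, use (8) with exponent $r_1$ on $[t,t+1]$, followed by Hölder's inequality. Here $P_{t,t+1}\mathsf p_{t+1}=\mathsf p_t$, and $P_{t,t+1}\Sigma_{t+1}^q\lesssim\Sigma_t^q$ by Lemma 3.5 applied to the homogenized model. For $t>T-1$, argue in the same way with (7) and $|F|_k\lesssim1_A\Sigma_T$. This proves (17).

By Lemma 3.5, now applied to $(\xi,Y)$, the variables $\Sigma_t(\xi_t)$ are bounded in every $L^q$. Insert (15), (16) and (17) into Proposition 4.2, and sum over unit intervals. With $N>p$,
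$$
|\mathsf E_TF|\lesssim\epsilon\sum_{j\ge1}j^{-N}\big(\mathbb Q(A)^\vartheta+(\epsilon j)^{p-1}\big)\lesssim\epsilon\big(\mathbb Q(A)^\vartheta+\epsilon^{p-1}\big). \tag{18}
$$

*Step 3: the tail of the error.* The supremum defining $\mathsf d$ may be taken over a sequence $(\varphi_i)$. For $\lambda>0$ and an integer $i_0$, take
$$
A=\Big\{\max_{i\le i_0}(\varpi_T-\pi^0_T)(\varphi_i)>\lambda\epsilon\Big\},
$$
and let $\varphi^y$ be the maximizer. Then $\mathsf E_TF\ge\lambda\epsilon\,\mathbb Q(A)$. By (18),
$$\mathbb Q(A)\lesssim\lambda^{-p}+\epsilon^{p-1}/\lambda .$$
Write $\mathsf d=\mathsf d(\varpi_T,\pi^0_T)$ and let $i_0\to\infty$. We obtain
$$
\mathbb Q(\mathsf d>\lambda\epsilon)\lesssim\lambda^{-p}\qquad\text{for }\lambda\le1/\epsilon .
$$
Hence $\|\mathsf d\wedge1\|_{p_0}\lesssim\epsilon$ and $\mathbb Q(\mathsf d>1)\lesssim\epsilon^p$. Lemma 3.5 gives $\|\mathsf d\|_{2p_0}\lesssim1$. The Cauchy–Schwarz inequality on $\{\mathsf d>1\}$ completes the proof. ∎

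*Proof of Theorem 2.1.* By Lemma 3.1, Theorem 4.3 applies to the corrected pair. Moreover,
$$\mathsf d(\pi^{\epsilon,x}_t,\varpi_t)\le\mathbb E\big[|X_t-\xi_t|\,\big|\,\mathcal Y_t\big],$$
which is $O(\epsilon)$ in $L^p$. This gives the first estimate.

Next, take $\psi$ constant in $x$ in Lemma 3.1. By duality, $\|\pi^\epsilon_t(\theta-\bar\theta)\|_p\lesssim\kappa(t)$. The second estimate follows by applying the first to $\bar\theta$. ∎

## 5 Relative Entropy and Accurate Observations

### 5.1 Removing Detectability

*Proof of Theorem 2.2.* By the innovation theorem, $Y$ and $Y^0$ have drifts $\pi^\epsilon_t(h)$ and $\Pi^\nu_t(Y^0)(\bar h)$ in their own filtrations. The entropy identity is the usual consequence of Girsanov's formula for such processes [LS01, Chapter 7].

Add to both models a second sensor, $dY'=X\,dt+dB'$, with $B'$ an independent Brownian motion. The standing hypotheses remain true. Since $b^\dagger$ is Lipschitz, the enlarged model satisfies $(H_D)$(b) with $\Gamma=I$ and $K=(0,K_0I)$, for $K_0$ large.

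Apply Theorem 2.1 and the entropy identity to the enlarged model. The relative entropy of the laws of $(Y,Y')$ is at most $C\int_0^T\kappa^2\lesssim\epsilon^2(1+T)$. Discarding $Y'$ cannot increase relative entropy, which proves the first bound.

For the second bound, let $\sup|\varphi|_k\le1$ and $F=1_A(\varphi-\pi^0_T(\varphi))$. Step 1 in the proof of Theorem 4.3 does not use $(H_D)$. Estimates (7) and (8) give $|u_t|_k\lesssim\mathsf p_t^{\vartheta_1}$ directly. Thus (18) holds with $\epsilon(1+T)$ in place of $\epsilon$. Step 3, applied to $\pm\varphi$, finishes the proof. ∎

### 5.2 The Critical Noise Level

*Proof of Theorem 2.3.* Rescale by
$$
t'=t/\delta,\qquad X'=X/\sqrt\delta,\qquad Y'=\delta^{-3/2}Y,\qquad\epsilon'=\epsilon/\sqrt\delta .
$$
The result is a system of the form (1)–(2), with unit observation noise and parameter $\epsilon'$. Its coefficients are
$$
\sqrt\delta\,b,\quad b_I,\quad\sigma,\quad f,\quad g,\quad\delta^{-1/2}h,
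$$
evaluated at $x=\sqrt\delta\,x'$. Homogenization commutes with this rescaling. With the weight $w(\sqrt\delta x',z)$, all bounds listed in Remark 2.4 hold uniformly in $\delta$. Taking $\zeta=X'_0$ gives $\Psi(\nu,\zeta)=0$.

Part (i) is Theorem 2.2 for the rescaled system. Under the additional assumption on $h$, the rescaled system satisfies $(H_D)$(b) uniformly in $\delta$, with a fixed large multiple of $K$. For the rest of the proof we work in rescaled variables, and drop all primes except the one on $\epsilon'$.

We shall use an elementary fact. If $\phi\ge0$ satisfies $\phi'\ge c-C\phi^{a}$, with $a>0$, then after half a time unit $\phi$ is bounded below by a positive constant depending only on $c,C,a$.

*(ii)* Theorem 2.1 gives the bound on $\mathsf d$. By orthogonality of conditional expectation, it also gives
$$0\le\mathrm{MSE}^0_t-\mathrm{MSE}^\epsilon_t\lesssim\epsilon'^2 .$$
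It remains to show that $\mathrm{MSE}^\epsilon_t\ge c$ for $t\ge1$.

Use the corrected pair, and let $\phi=\mathbb E|\xi_t-\mathbb E[\xi_t|\mathcal Y_t]|^2$. The filtering equation gives
$$
\phi'=2\,\mathbb E\big[(\xi-\mathbb E[\xi|\mathcal Y_t])\cdot\mathbf b\big]+\mathbb E\operatorname{tr}\mathbf a-\mathbb E\big|\operatorname{Cov}(\xi,\mathbf h|\mathcal Y_t)+\mathbb E[\boldsymbol\beta|\mathcal Y_t]\big|^2 .
$$
By (11), the variables $\xi-\hat x$ and $\mathbf h-h(\hat x)$ are bounded in every $L^q$. Hence $\|\operatorname{Cov}(\xi,\mathbf h|\mathcal Y_t)\|_2\lesssim\phi^{1/4}$. By (5), $\|\mathbb E[\mathbf e_t|\mathcal Y_t]\|_2\lesssim\kappa(t)$. Therefore
$$
\phi'\ge\mathbb E\operatorname{tr}(a^\dagger-\beta\beta^*)(\xi)-C\kappa(t)-C\phi^{1/4}.
$$
For small $\epsilon'$ and $t\ge\frac12$, the right side is at least $c-C\phi^{1/4}$. So $\phi\ge c$ for $t\ge1$. Since $\|\xi-X\|_2\lesssim\epsilon'$, this proves (ii).

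*(iii)* Now $\epsilon'\ge1$, and $dX=\mathbf b\,dt$ with $\|\mathbf b\|_q\lesssim1/\epsilon'$.

Consider the estimator $d\check x=\eta K(dY-h(\check x)\,dt)$ with $\check x_0=X_0$. Its mean square error $\phi$ satisfies
$$\phi'\le-\eta\phi+\frac{C}{\eta\epsilon'^2}+C\eta^2 .$$
Taking $\eta=\epsilon'^{-2/3}$ gives $\mathrm{MSE}^\epsilon_t\lesssim\epsilon'^{-2/3}$.

For the homogenized filter, note that $(X,Y)$ is itself an Itô pair, with defect bounded in every $L^q$. So Lemma 3.5 applies. Let $\bar x_t$ be the mean of $\pi^0_t$, let $\mathsf v_t$ be the trace of its covariance, and put $G_t=\operatorname{Cov}_{\pi^0_t}(x,h)$. Since $\beta=0$, the Kushner–Stratonovich equation gives
$$
\begin{aligned}
d\bar x&=\pi^0(b^\dagger)\,dt+G\,(dY-\pi^0(h)\,dt),\\
d\mathsf v&=\big[\pi^0(\operatorname{tr}a^\dagger)+2\operatorname{tr}\operatorname{Cov}_{\pi^0}(x,b^\dagger)-|G|^2\big]\,dt+\operatorname{Cov}_{\pi^0}(|x-\bar x|^2,h)\,(dY-\pi^0(h)\,dt).
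\end{aligned}
$$
Every drift term of $\mathsf v$ except the first is at most $\mathsf v^{1/2}$ times a variable bounded in $L^2$. Thus $(\mathbb E\mathsf v)'\ge c-C(\mathbb E\mathsf v)^{1/2}$, and $\mathbb E\mathsf v_t\ge c$ for $t\ge\frac12$.

The assumption on $h$ gives $\operatorname{tr}(KG^*)\ge\mathsf v$. Consequently, for $t\ge\frac12$,
$$
\frac d{dt}\mathrm{MSE}^0_t\ge\mathbb E|G_t|^2-C(\mathrm{MSE}^0_t)^{1/2}\ge c-C(\mathrm{MSE}^0_t)^{1/2}.
$$
So $\mathrm{MSE}^0_t\ge c$ for $t\ge1$. Comparing this with the bound on $\mathrm{MSE}^\epsilon_t$ proves (iii). ∎

## 6 Remarks on Sharpness

### 6.1 An Explicit Example

For $j\in\{0,1\}$, consider
$$
dX=(\epsilon^{-1}+j)Z\,dt,\qquad dZ=-\epsilon^{-2}Z\,dt+\epsilon^{-1}dV,\qquad dY=X\,dt+\delta\,dB,
$$
with $X_0=0$, $Z$ stationary and $\alpha=0$. All hypotheses hold, including $(H_D)$(b), and $X^0$ is a Brownian motion. Put $\varkappa=\epsilon^2/\delta$ and $\mathsf c=1+j\epsilon$.

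After the rescaling of Section 5.2, the velocity of $X$ is an Ornstein–Uhlenbeck process with relaxation time $\varkappa$ and variance $\mathsf c^2/(2\varkappa)$. The stationary Riccati equations of the optimal filter are
$$
2P_{12}=P_{11}^2,\qquad P_{22}=P_{12}(\varkappa^{-1}+P_{11}),\qquad2P_{22}/\varkappa+P_{12}^2=\mathsf c^2/\varkappa^2 .
$$
They reduce to $P_{11}(1+\varkappa P_{11}/2)=\mathsf c$. The homogenized filter has limiting gain one, so its error is an exponential average of the velocity and the observation noise. In the original variables,
$$
\lim_{t\to\infty}\frac{\mathrm{MSE}^\epsilon_t}\delta=\mathsf r:=\frac{2\mathsf c}{1+\sqrt{1+2\mathsf c\varkappa}},\qquad\lim_{t\to\infty}\frac{\mathrm{MSE}^0_t}\delta=\frac12+\frac{\mathsf c^2}{2(1+\varkappa)}. \tag{19}
$$

### 6.2 Consequences

1. **The rates are sharp.** For $j=1$ and $\delta=1$, the two limits in (19) differ by $\epsilon^2/2+O(\epsilon^4)$. This is the limiting variance of the Gaussian difference between the two filter means. So neither the order $\epsilon$ in Theorem 2.1 nor the order $\epsilon^2T$ in Theorem 2.2 can be improved.

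2. **The threshold is sharp.** For $j=0$, the two limits differ by $(1-\mathsf r)^3/(1+(1-\mathsf r)^2)$, which is positive for every $\varkappa>0$. Their ratio tends to one if and only if $\epsilon^2/\delta\to0$.

3. **Detectability cannot be dropped from Theorem 2.1.** Take $j=1$ and replace the sensor by $h=0$. The two filters are centered Gaussian laws, with variances asymptotic to $(1+\epsilon)^2t$ and $t$. Testing with $\sqrt{1+x^2}$ shows that their distance is of order at least $\epsilon\sqrt t$ for large $t$.

## A Appendix

**Lemma A.1.** *Let $w=1+|z|$ and assume $(H_S)$. Suppose that:*

- *$g\in C_b^\infty$ and $gg^*$ is uniformly positive definite;*
- *$f(\cdot,0)$ and all derivatives of $f$ of positive order are bounded;*
- *$\sup_x\langle f(x,z),z\rangle\le C-c|z|^a$ for some $a>0$.*

*Then $(H_F)$ holds. Suppose also that $Z_0$ has all moments, that $\mathbb Ee^{c|X_0|^2}<\infty$, and that $b_0$ is bounded or satisfies $\langle\Gamma x,b_0(x)\rangle\le C-c|x|^2$ for some $\Gamma\succ0$. Then $(H_M)$ holds. In the dissipative case, so does $(H_D)$(a).*

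*Proof. Moments of $Z$.* Let $\varrho=1+|z|^2$. Then $\mathcal G_F\varrho\to-\infty$ as $|z|\to\infty$, uniformly in $x$. For $q\ge2$, put $\phi(s,z)=\varrho^{2q}/(\varrho+s)^q$. Outside a fixed ball,
$$(\mathcal G_F-\partial_s)\phi\le(\phi/\varrho)(q\,\mathcal G_F\varrho+C)\le0 .$$
Inside that ball, $(\mathcal G_F-\partial_s)\phi\le C(1+s)^{-q}$. Itô's formula for $s\mapsto\phi((t-s)/\epsilon^2,Z_s)$ gives
$$\mathbb E\varrho(Z_t)^q\le\mathbb E\varrho(Z_0)^q+C .$$
The same bound holds for the process with frozen $x$. It also excludes explosion of (1).

*Mixing.* We use the following estimate [PV01, Proposition 1]; see also [PV03]. Under the stated recurrence and ellipticity conditions, for every $N$ there are $C,q$ with
$$
\|T^{F,x}_s(z,\cdot)-\mu_\infty(x)\|_{TV}\le C(1+s)^{-N}w^q .
$$
The constants depend only on the assumed bounds, so they are uniform in $x$. Together with the moment bound, this gives decay of $T^{F,x}_s\theta-\bar\theta$ faster than any power of $s$, for $\theta$ of polynomial growth. Estimates (7) and (8), whose proofs apply to the frozen diffusion, give the same decay for all $z$-derivatives.

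For a multi-index $\mathbf j$, Duhamel's formula gives
$$
D_x^{\mathbf j}T^{F,x}_s\theta=T^{F,x}_sD_x^{\mathbf j}\theta+\int_0^sT^{F,x}_{s-s'}\phi_{s'}\,ds',\qquad\phi_s=\sum_{0\ne\mathbf i\le\mathbf j}\binom{\mathbf j}{\mathbf i}(D^{\mathbf i}_x\mathcal G_F)\,D_x^{\mathbf j-\mathbf i}T^{F,x}_s\theta .
$$
The operators $D_x^{\mathbf i}\mathcal G_F$ annihilate functions of $x$ alone. By induction on $|\mathbf j|$, the function $\phi_s$ and its $z$-derivatives decay faster than any power. The left side therefore converges at such a rate, together with its $z$-derivatives, to the bounded function $\overline{D^{\mathbf j}_x\theta}+\int_0^\infty\bar\phi_s\,ds$. This proves $(H_F)$.

*Moments of $X$.* Only the dissipative case needs an argument. Let $\phi=(1+\langle\Gamma x,x\rangle)^p$. Then
$$\mathcal G_S\phi\le-c\phi+C\phi^{1-1/(2p)}w^q,\qquad|\mathcal G_S(\nabla\phi\cdot\chi)|\le C_0\phi\,w^q$$
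for some $q$. Choose $j$ with $\mathcal G_F\varrho^j\le C-w^q$, and put
$$
\Phi=\phi+\epsilon\nabla\phi\cdot\chi+C_0\epsilon^3\phi\varrho^j .
$$
The second term cancels $\epsilon^{-1}\mathcal G_I\phi$. The third absorbs $\epsilon\mathcal G_S(\nabla\phi\cdot\chi)$. Hence
$$
\mathcal G^\epsilon\Phi\le-(c-C\epsilon)\phi-cC_0\epsilon^3\phi\varrho^j+C\phi^{1-1/(2p)}w^{q'}.
$$
For $\epsilon\le\epsilon_0(p)$, Young's inequality gives $\mathcal G^\epsilon\Phi\le-c'\Phi+Cw^{q''}$ and $\Phi\ge\phi/2-Cw^{q''}$. For $\epsilon>\epsilon_0(p)$, the same inequalities hold with $\Phi=\phi$. Thus $\sup_{\epsilon,t}\mathbb E\phi(X_t)<\infty$.

Finally, $b^\dagger-b_0$ is bounded, which gives $(H_D)$(a). ∎

## References

[BC09] A. Bain and D. Crisan. *Fundamentals of Stochastic Filtering*. Springer, 2009.

[BH14] T. Berry and J. Harlim. Linear theory for filtering nonlinear multiscale systems with model error. *Proc. R. Soc. A* 470 (2014).

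[BK99] A. Budhiraja and H. J. Kushner. Approximation and limit results for nonlinear filters over an infinite time interval. *SIAM J. Control Optim.* 37 (1999).

[BNP20] R. Beeson, N. S. Namachchivaya and N. Perkowski. Approximation of the filter equation for multiple timescale, correlated, nonlinear systems. arXiv:2010.16401.

[BNP22] R. Beeson, N. S. Namachchivaya and N. Perkowski. Quantitative convergence of the filter solution for multiple timescale nonlinear systems with coarse-grain correlated noise. arXiv:2011.12801.

[COC99] J. M. C. Clark, D. L. Ocone and C. Coumarbatch. Relative entropy and error bounds for filtering of Markov processes. *Math. Control Signals Systems* 12 (1999).

[CvH07] P. Chigansky and R. van Handel. Model robustness of finite state nonlinear filtering over the infinite time horizon. *Ann. Appl. Probab.* 17 (2007), 688–715.

[DFMP09] R. Douc, G. Fort, E. Moulines and P. Priouret. Forgetting the initial distribution for hidden Markov models. *Stochastic Process. Appl.* 119 (2009).

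[INPY13] P. Imkeller, N. S. Namachchivaya, N. Perkowski and H. C. Yeong. Dimensional reduction in nonlinear filtering: a homogenization approach. *Ann. Appl. Probab.* 23 (2013).

[KLS97] M. L. Kleptsina, R. Sh. Liptser and A. P. Serebrovski. Nonlinear filtering problem with contamination. *Ann. Appl. Probab.* 7 (1997), 917–934.

[Kus90] H. J. Kushner. *Weak Convergence Methods and Singularly Perturbed Stochastic Control and Filtering Problems*. Birkhäuser, 1990.

[KV08] M. L. Kleptsyna and A. Yu. Veretennikov. On discrete time ergodic filters with wrong initial data. *Probab. Theory Related Fields* 141 (2008).

[LO04] F. Le Gland and N. Oudjane. Stability and uniform approximation of nonlinear filters using the Hilbert metric and application to particle filters. *Ann. Appl. Probab.* 14 (2004).

[LS01] R. Sh. Liptser and A. N. Shiryaev. *Statistics of Random Processes I*, 2nd ed. Springer, 2001.

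[PS07] G. A. Pavliotis and A. M. Stuart. Parameter estimation for multiscale diffusions. *J. Stat. Phys.* 127 (2007).

[PV01] E. Pardoux and A. Yu. Veretennikov. On the Poisson equation and diffusion approximation I. *Ann. Probab.* 29 (2001).

[PV03] E. Pardoux and A. Yu. Veretennikov. On Poisson equation and diffusion approximation 2. *Ann. Probab.* 31 (2003).

[XZ26] L. Xie and X. Zhang. Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692.

[ZZ26] Q. Zhang and Y. Zhou. Dimension reduction in nonlinear filtering of multiscale stochastic volatility from block realized measures. arXiv:2611.36265.
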